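# Elementary divisors of point–subspace incidence matrices in finite symplectic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandler, Sin and Xiang computed the 2-rank of the incidence matrix between the points and the totally isotropic $r$-subspaces of a $2m$-dimensional symplectic space over $\mathbb F_{2^t}$. We determine all its 2-adic elementary divisors, for every $t$ and every $r<m$. Their generating function is $1+\operatorname{Tr}A(z)^t$ for an explicit polynomial matrix $A(z)$, and the rank formula is the case $z=0$. In odd characteristic $p$ we determine the $p$-adic elementary divisors for every $r\ne m$.

## 1. Results

Let $V$ be a symplectic space of dimension $2m$ over $\mathbb F=\mathbb F_q$, where $q=p^t$, and let $G=\operatorname{Sp}(V)$. For $r\le m$, let $B_r$ be the incidence matrix between totally isotropic $r$-subspaces and points. For $m<r<2m$, use the orthogonal complements of totally isotropic subspaces instead. Put
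$$\mathcal S_r(z)=\sum_{a\ge0} n_a z^a,$$
where $n_a$ is the number of invariant factors of $B_r$ with $p$-adic valuation $a$. Thus $\mathcal S_r(0)$ is the $p$-rank.

### Previous work

- The $p$-rank of $B_r$ was found by Sin [S1] for odd prime $q$. Chandler, Sin and Xiang found it for all odd $q$ in [CSX2] and for even $q$ in [CSX3].
- As reported in the survey [S2], Lataille [L] found the Smith normal form over prime fields, and its prime-to-$p$ part over every finite field.
- The Smith normal form of points versus *all* $r$-subspaces is known for every $q$ [CSX1].

I know of no determination of $\mathcal S_r(z)$ for non-prime $q$, apart from the cases $r=1$ and $r=2m-1$, in which the form plays no role.

### New results

Indices $j,l$ are read modulo $t$. Write $u_j$ for the unit vectors of $\mathbb Z^t$, and put
$$\mathbf r=(r,\dots,r),\qquad |a|=\sum_j a_j,\qquad |a|_+=\sum_j\max(a_j,0),\qquad \lambda_j(s)=ps_{j+1}-s_j .$$
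Let $\mathcal H$ be the set of nonzero $s\in\mathbb Z^t$ with $0\le\lambda_j(s)\le 2m(p-1)$ for all $j$. It contains the *top* vector $(2m,\dots,2m)$. Its other members have all entries in $[1,2m-1]$.

Let $p=2$ and $1\le r<m$. A pair $(s,k)\in\mathcal H\times\mathbb N^t$ is *admissible* if $2k_j\le\lambda_j(s)\le m+k_j$ for all $j$. For such a pair put
$$w=\lambda(s)-2k,\qquad \delta(w)=\prod_j\delta(w_j),\qquad \delta(i)=\binom{2m}{i}-\binom{2m}{i-2}.$$
Let $X\in\mathbb N^t$ be the unique solution (see §5) of
$$X_{j+1}=\max\bigl\{0,\;k_j+2(r-s_{j+1}),\;\lfloor X_j/2\rfloor-(m-r)\bigr\},\tag{1}$$
and put $E(s,k)=\sum_j\lceil X_j/2\rceil$.

Let $A(z)$ be the matrix indexed by $[1,2m-1]\times[0,2r-2]$ with entries
$$A(z)_{(a,x),(a',x')}=z^{\lceil x'/2\rceil}\sum_i\delta(2a'-a-2i).$$
The sum is over the $i\ge0$ such that $2i\le 2a'-a\le m+i$ and $x'=\max\{0,\ i+2(r-a'),\ \lfloor x/2\rfloor-(m-r)\}$. This matrix does not depend on $t$.

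**Theorem 1.** *If $q=2^t$ and $1\le r<m$, then*
$$\mathcal S_r(z)=\sum_{(s,k)\ \mathrm{admissible}}\delta(w)\,z^{E(s,k)}=1+\operatorname{Tr}A(z)^t .$$

The second equality follows by expanding the trace. The top vector contributes the term $1$.

**Theorem 2.** *If $q$ is odd and $r\neq m$, then the rows of $B_r$ span the same $\mathbb Z_p$-lattice as the incidence vectors of all $r$-subspaces. Hence, by* [CSX1],
$$\mathcal S_r(z)=\sum_{s\in\mathcal H}z^{|\mathbf r-s|_+}\prod_j d_{\lambda_j(s)},$$
*where $d_\lambda$ is the coefficient of $y^\lambda$ in $(1+y+\dots+y^{p-1})^{2m}$.*

Together with the prime-to-$p$ part from [L], these theorems give the Smith normal form for all non-maximal totally isotropic subspaces over every finite field. I do not determine $\mathcal S_r(z)$ for $r=m$, or for $r>m$ when $q$ is even.

### Consequences of Theorem 1

*The rank.* We have $E(s,k)=0$ exactly when $k_j\le2(s_{j+1}-r)$ for all $j$. The sum over $k$ telescopes, so the constant term in Theorem 1 is
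$$1+\sum_{s\in[r,2m-1]^t}\ \prod_j\left[\binom{2m}{2s_{j+1}-s_j}-\binom{2m}{4r-2s_{j+1}-s_j-2}\right].\tag{2}$$
After the substitution $s_j\mapsto 2m-s_j$, this is the formula of [CSX3, Theorem 1.1] for $r<m$.

*The largest divisor.* For $2\le r<m$, the largest 2-adic elementary divisor is $q^{r-1}$. It arises exactly when every $(s_{j+1},k_j)$ is $(1,0)$ or $(2,1)$, so its multiplicity is $(2m+1)^t$. For all $r$-subspaces the multiplicity is $(2m)^t$.

*An example.* For $m=3$, $r=2$, $q=4$ we get $\mathcal S_2(z)=1260+56z+49z^2$. All lines of $\mathrm{PG}(5,4)$ give $1289+40z+36z^2$.

### Method

The monomial bases and Lemma 3 follow Wan [W] and [CSX1]. The operators of §3 are $p$-adic versions of the shift operators of [CSX2, CSX3].

The main new step is in characteristic 2. We apply Dwork's additive character, built from the Artin–Hasse series, to a 2-adic lift of the quadratic form $\sum x_iy_i$. This yields a $G$-stable lattice containing the row lattice of $B_r$ (§6). We bound its index from below (§7), and then construct enough elements to show that the two lattices coincide (§8).

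## 2. Monomials and a filtration

Let $R=\mathbb Z_p[\zeta_{q-1}]$, and let $[\,\cdot\,]:\mathbb F\to R$ be the Teichmüller lift. Define $\theta_l\in\mathbb Q^t$ by $\lambda(\theta_l)=u_l$. Then
$$p\,\theta_{l-1}=\theta_l+u_l .$$

The monomials $x^b=\prod_i[x_i]^{b_i}$ with $0\le b_i<q$ form a basis of the $R$-valued functions on $\mathbb F^n$. If $b_{il}$ are the base-$p$ digits of $b_i$, the *type* of $x^b$ is $s(b)=\sum_{i,l}b_{il}\theta_l$.

A product of monomials is reduced to a monomial by *carries*. A carry into digit $l$ replaces $p$ factors $[x_i]^{p^{l-1}}$ by one factor $[x_i]^{p^l}$, and it lowers the type by $u_l$.

For $d\in\mathbb Q^t$, let $\mathcal F_d$ be the $R$-span of the functions $p^{|s(b)-d|_+}x^b$ with $s(b)-d\in\mathbb Z^t$. Clearly $\mathcal F_d\mathcal F_{d'}\subseteq\mathcal F_{d+d'}$. Also $p^{|d-d'|_+}\mathcal F_d\subseteq\mathcal F_{d'}$ when $d-d'$ is integral.

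**Lemma 3.** *Linear substitutions preserve $\mathcal F_d$.*

*Proof.* By the two properties above, and induction on the number of terms in a linear form, it suffices to show that $[x+y]^{p^l}\in\mathcal F_{\theta_l}$.

This function is the limit of $([x]+[y])^{p^M}$ as $M\to\infty$ with $M\equiv l \pmod t$. Consider a term $\binom{p^M}{i}[x]^i[y]^{p^M-i}$, and expand both exponents in base $p$. The types of the resulting factors add up to $\theta_l$ plus one unit vector for each carry in the integer addition $i+(p^M-i)$. By Kummer's theorem, the binomial coefficient has one factor $p$ for each such carry. ∎

Fix a symplectic basis $e_i,f_i$ of $V$, with coordinates $x_i,y_i$. We write $x^b$ for a monomial in all $2m$ coordinates, and call $\langle e_i,f_i\rangle$ *plane $i$*.

The monomials with $s(b)\in\mathcal H$ are the nonconstant scalar-invariant ones. They form a basis of the functions on the set of points. Let $\mathcal D$ be the free $R$-module on the points, and let $(\xi_b)$ be its dual basis.

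We evaluate $\mu\in\mathcal D$ on any function on $V$ by declaring it zero on all other monomials. This convention is $\mathrm{GL}(V)$-equivariant, since it amounts to averaging over scalars and subtracting the value at $0$.

Let $\chi_U\in\mathcal D$ be the sum of the points of a subspace $U$, and let $C_r\subseteq\mathcal D$ be the row lattice of $B_r$. If $U$ is a coordinate subspace of dimension $n$, then
$$\chi_U=\sum_{b}(q-1)^{i(b)-1}q^{\,n-i(b)}\,\xi_b .\tag{3}$$
Here $x^b$ runs over the products of the $(q-1)$-th powers of $i(b)\ge1$ of the coordinates of $U$. Such a monomial has type $(i(b),\dots,i(b))$.

For $r<m$ we have
$$\chi_V\in C_r,\qquad qC_{r-1}\subseteq C_r\quad(r\ge2).\tag{4}$$
Indeed, the sum of all rows is a unit multiple of $\chi_V$. Similarly, $\chi_{U_1}\in C_r$ for every totally isotropic $(r+1)$-space $U_1$. If $U_0\subset U_1$ has dimension $r-1$, then the $r$-spaces between $U_0$ and $U_1$ sum to $\chi_{U_1}+q\chi_{U_0}$.

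In particular, $q^{r-1}\mathcal D\subseteq C_r$. For $t=1$ and $0\le a<r<m$, the inclusion $p^aC_{r-a}\subseteq C_r$ gives
$$n_0+\dots+n_a\ \ge\ \operatorname{rank}_pB_{r-a}.\tag{5}$$

Filter $\mathcal D$ by giving $p^v\xi_b$ the degree $2v+|s(b)|$. The initial form of an element is its part of lowest degree. If $h$ denotes the initial form of $p$, then
$$\operatorname{gr}\mathcal D=\mathbb F[h]\otimes\bigoplus_{s\in\mathcal H}\Lambda_s,\qquad \Lambda_s=\bigotimes_j\Lambda^{\lambda_j(s)} .$$
Here $\Lambda^\lambda$ is the dual of the degree-$\lambda$ part of $\mathbb F[x_i,y_i]/(x_i^p,y_i^p)$. We call the $j$-th tensor factor *digit $j$*. For a submodule $M\subseteq\mathcal D$, the length of $\mathcal D/M$ equals the codimension of $\operatorname{gr}M$.

Let $g\in\mathrm{GL}(V)$. By Lemma 3, the coefficient of $\xi_b$ in $g\xi_{b'}$ is divisible by $p^{|s(b')-s(b)|_+}$. This term therefore raises degree by at least $\sum_j|s_j(b)-s_j(b')|$. So $g$ preserves the filtration. On $\Lambda_s$ it acts in the usual way, with digit $j$ twisted by the $j$-th power of Frobenius.

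## 3. Operators

Assume $t\ge2$ in this section. Let $\mathfrak B_i$ be the space of degree-$i$ operators on $\operatorname{gr}\mathcal D$ induced by elements of $RG$ that raise degrees by at least $i$. Then $\mathfrak B_i\mathfrak B_{i'}\subseteq\mathfrak B_{i+i'}$, and these operators preserve $\operatorname{gr}M$ for every $RG$-submodule $M$.

Fix $j$. Write $(\alpha,\beta\mid\alpha',\beta')$ for the digits $j$ and $j+1$ of the exponents of $(x_1,y_1)$ in a basis element $\xi_b$.

**Lemma 4.**

(a) *$\mathfrak B_0$ contains the action of $G^t$ in which each copy of $G$ acts on its own digit.*

(b) *$\mathfrak B_1$ contains an operator that acts, up to factors in $\mathbb F_p^\times$, by*
$$\begin{aligned}(\alpha,0\mid\alpha',\beta')&\mapsto(\alpha+1,p-1\mid\alpha',\beta'-1)&&(\alpha<p-1,\ \beta'>0),\\ (p-1,\beta\mid\alpha',\beta')&\mapsto h\,(0,\beta-1\mid\alpha'+1,\beta')&&(\beta>0,\ \alpha'<p-1).\end{aligned}$$
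*It leaves the other exponent digits unchanged and kills all other basis elements.*

*Proof.* Let $g_c$ be the transvection $x_1\mapsto x_1+cy_1$, and put
$$D=(q-1)^{-1}\sum_{c\ne0}[c]^{-p^j}g_c .$$
Omit the index $1$ and the brackets. On functions, $D$ sends $x^ay^b$ to $\sum\gamma_{a'}\,x^{a'}y^{p^j}y^b$. The sum is over the $a'$ with $x^{a'}x^{p^j}=x^a$, and $\gamma_{a'}$ is the coefficient of $x^{a'}y^{p^j}$ in $[x+y]^a$.

By Lemma 3 and its proof, $\gamma_{a'}$ lies in $\mathbb Z_p$, and its valuation is at least the number of carries in $x^{a'}x^{p^j}$. If there is no carry, $\gamma_{a'}$ is congruent modulo $p$ to digit $j$ of $a$. If there is exactly one carry, $(q-1)\gamma_{a'}$ is the Jacobi sum $\sum_{c\neq0}[c]^{-p^j}[1+c]^a$. By Stickelberger's theorem this has valuation exactly $1$.

Now pass to $\mathcal D$. Each term of $D$ raises degree by at least the total number of carries in $x^{a'}x^{p^j}$ and $y^{p^j}y^b$. The terms with no carry give the degree-zero part
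$$D^0:(\alpha,\beta)\mapsto(\alpha+1)\cdot(\alpha+1,\beta-1)$$
on digit $j$, which is zero if $\alpha=p-1$ or $\beta=0$. The terms with one carry give the degree-one part $D^1$, which is the operator displayed in (b).

The operator $\sum_{n<p}c^{np^j}(D^0)^n/n!$ is $g_c$ acting on digit $j$ alone. Conjugates of the $g_c$ generate $G$, so (a) follows.

Define $D'$ like $D$, with $x_1$ and $y_1$ interchanged. In degree zero, $DD'$ and $D'D$ are diagonal, with eigenvalues $\alpha(\beta+1)$ and $\beta(\alpha+1)$. Put
$$\Pi=1-(DD')^{p-1},\qquad \Pi'=1-(D'D)^{p-1}.$$
Their degree-zero parts satisfy $\Pi^0D^0=0=D^0\Pi'^0$. So $\Pi D\Pi'$ raises degrees, and its degree-one part is $\Pi^0D^1\Pi'^0=D^1$. ∎

The next lemma is a variant of a fact about $\mathcal H$ used in [BS].

**Lemma 5.** *Let $a,b\in\mathbb Z^t$ with $b_j-a_j\ge p$ for all $j$. Call $s\in\mathbb Z^t$ allowed if $a\le\lambda(s)\le b$. Let $s'\le s$ be allowed, with $\lambda(s')\ne a$ and $|\lambda(s)|<|b|$. Then one can pass from $s$ to $s'$ through allowed vectors by subtracting unit vectors.*

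*Proof.* Suppose $\Delta=s-s'\ne0$ and no step is possible. Write $\lambda=\lambda(s)$. Then each $j$ with $\Delta_j>0$ satisfies $\lambda_j=b_j$ or $\lambda_{j-1}<a_{j-1}+p$.

Suppose one such $j$ has $\lambda_j=b_j$. Then $p\Delta_{j+1}\ge\Delta_j>0$, and so $\lambda_{j+1}=b_{j+1}$. Continuing round the cycle gives $\lambda=b$, a contradiction.

Otherwise, take $j$ with $\Delta_j$ maximal. Then
$$p-1\le p\Delta_j-\Delta_{j-1}\le\lambda_{j-1}-a_{j-1}\le p-1 .$$
So $\Delta_{j-1}=\Delta_j=1$ and $\lambda_{j-1}(s')=a_{j-1}$. Continuing gives $\lambda(s')=a$, again a contradiction.

Thus a step is possible, and it preserves the hypotheses. ∎

In particular, the lemma applies to comparable members of $\mathcal H$ other than the top vector.

## 4. Proof of Theorem 2

First let $r<m$. Let $L_r$ be the span of the elements $p^{|\mathbf r-s(b)|_+}\xi_b$. It is $\mathrm{GL}(V)$-stable by Lemma 3, so by (3) it contains $\chi_U$ for every $r$-space $U$. We show that $C_r=L_r$.

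Suppose $t=1$. By [S1], for $d<m$ the $p$-rank of $B_d$ is the number of $\xi_b$ with $s(b)\ge d$. By (5), the length of $\mathcal D/C_r$ is then at most that of $\mathcal D/L_r$, so $C_r=L_r$.

Suppose $t\ge2$. We use the following results of Suprunenko–Zalesskii and Lahtonen, as stated in [CSX2, §4].

- The $G$-module $\Lambda^\lambda$ is simple unless $\lambda=m(p-1)$.
- In that degree it is the sum of two non-isomorphic simple modules. These are the eigenspaces of an involution which, up to scalars, acts on monomials by $(\alpha,\beta)\mapsto(p-1-\beta,p-1-\alpha)$ in each plane.

So in every degree, a monomial with $\alpha+\beta\ne p-1$ in some plane generates $\Lambda^\lambda$.

By (3) and Lemma 4(a), $\operatorname{gr}C_r\supseteq\Lambda_{\mathbf r}$. Suppose $\operatorname{gr}C_r\supseteq h^v\Lambda_s$. We claim that $\operatorname{gr}C_r$ contains $h^v\Lambda_{s+u_{j+1}}$ and $h^{v+1}\Lambda_{s-u_{j+1}}$, whenever the subscript lies in $\mathcal H$.

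The smaller of the two degrees of digit $j$ is at most $(2m-2)(p-1)+p-2$. Hence digit $j$ contains a monomial to which the relevant line of Lemma 4(b) applies. Its image has $\alpha+\beta\neq p-1$ in plane 1. In digit $j+1$, every monomial of the new degree is obtained after permuting coordinates by Lemma 4(a). Letting $G$ act on digit $j$ proves the claim.

The set $\mathcal H$ is closed under componentwise minima. For $s$ other than the top vector, use Lemma 5 to descend from $\mathbf r$ to $\min(\mathbf r,s)$ and then ascend to $s$. This gives $h^{|\mathbf r-s|_+}\Lambda_s\subseteq\operatorname{gr}C_r$. The top component is supplied by $\chi_V$. Thus $\operatorname{gr}C_r=\operatorname{gr}L_r$, and $C_r=L_r$.

Finally, we pass to dimension $2m-r$. For any $r$-space $U$, write $\chi_U=\sum a_W\chi_W$ with each $W$ a totally isotropic $r$-space. Counting points gives $\sum a_W=1$. The linear map sending each point $x$ to $\chi_{x^\perp}$ takes $\chi_U$ to
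$$q^{r-1}\chi_{U^\perp}+\tfrac{q^{r-1}-1}{q-1}\chi_V .$$
Hence $\chi_{U^\perp}=\sum a_W\chi_{W^\perp}$. Equality of lattices over $R$ implies equality over $\mathbb Z_p$. ∎

## 5. Preliminaries in characteristic two

From now on, $p=2$ and $r<m$.

**The recursion (1).** For an admissible pair we have $k_j<s_{j+1}$, so $k_j+2(r-s_{j+1})\le2r-2$. The right side of (1) therefore defines a monotone self-map of $[0,2r-2]^t$, and there is a least solution.

At a position where any solution is maximal, the third term of (1) is strictly smaller than that maximum. The solution therefore agrees with the least solution at that position, and hence everywhere. So $X$ is unique, and $X_j\le2r-2$. In particular $E=0$ when $r=1$, in agreement with the fact that $B_1$ is the identity matrix.

**Exterior powers.** Now $\Lambda^\lambda=\bigwedge^\lambda V$. In a monomial, each plane is *empty*, *single* (a factor $e_i$ or $f_i$) or *full* (a factor $W_i=e_i\wedge f_i$).

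Let $S^\lambda_k$ be spanned by the products, on disjoint sets of planes, of binomials $W_a+W_b$ and one monomial with at most $k$ full planes. By [CSX3, §4], this is a $G$-submodule of $\Lambda^\lambda$. It is zero for $k<\max(0,\lambda-m)$, and otherwise
$$\dim S^\lambda_k=\binom{2m}{\lambda}-\binom{2m}{\lambda-2k-2}.$$
Let $\Gamma(\tau)$ be the linear map that replaces each factor $W_i$ of a monomial by $W_i+\tau$.

**Lemma 6.** *Let $\lambda=w+2k$, where $w,k\ge0$ are integers with $w+k\le m$.*

(a) *Any monomial of degree $\lambda$ with $k$ full planes generates $S^\lambda_k$.*

(b) *On $S_k^\lambda$, the map $\Gamma(\tau)$ has degree at most $k$ in $\tau$. Its coefficient of $\tau^k$ induces an isomorphism $S^\lambda_k/S^\lambda_{k-1}\cong S^w_0$.*

*Proof.* (a) Monomials with the same numbers of single and full planes are conjugate. The $\operatorname{Sp}_4$-conjugates of $W_1$ span the exterior square of planes 1 and 2. So a full plane and an empty plane can be replaced by two single planes, and we obtain all monomials with at most $k$ full planes.

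Two single planes can be replaced by a binomial, because
$$W_1+W_2=(e_1+e_2)\wedge(f_1+f_2)+e_1\wedge f_2+e_2\wedge f_1$$
is a sum of conjugates of $e_1\wedge e_2$.

(b) The map $\Gamma(\tau)$ fixes each binomial $W_a+W_b$, which gives the bound on the degree. Each spanning element of $S^w_0$ leaves at least $k$ planes unused, which gives surjectivity. Both sides have dimension $\delta(w)$. ∎

We say that $\xi_b$ has *shape* $(s,k)$ if $s(b)=s$ and digit $j$ has $k_j$ full planes for each $j$.

## 6. An invariant lattice containing $C_r$

Let $\mathcal T=R[[\tau_0,\dots,\tau_{t-1}]]$, with the $(2,\tau)$-adic topology, and put
$$P_j=\tau_{j-1}^2+2\tau_j .$$
The products $\tau^\epsilon P^\kappa$, with $\epsilon\in\{0,1\}^t$ and $\kappa\in\mathbb N^t$, form a topological basis, as one sees modulo 2. Give them weights additively by
$$\operatorname{wt}\tau_j=\theta_{j+1},\qquad \operatorname{wt}P_j=2\theta_j+u_j=\theta_j+2\theta_{j-1}.$$

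Let $I_d$ be the closed span of the elements $2^{|d-\operatorname{wt}|_+}\tau^\epsilon P^\kappa$ for which $d-\operatorname{wt}$ is integral. Then
$$I_{d+u_j}\subseteq I_d,\qquad 2I_d\subseteq I_{d+u_j},\qquad I_dI_{d'}\subseteq I_{d+d'}.$$
The last inclusion follows by repeatedly substituting $\tau_{j-1}^2=P_j-2\tau_j$, since both terms on the right lie in $I_{2\theta_j}$. Consequently
$$\mathcal R=\sum_b I_{s(b)}\,x^b$$
is a closed subring of the ring of functions $V\to\mathcal T$.

Let $\sigma$ be the Frobenius automorphism of $R$. Let $\operatorname{AH}(y)=\exp\sum_{i\ge0}y^{2^i}/2^i\in\mathbb Z_2[[y]]$ be the Artin–Hasse series. For $n\in R$ put
$$\psi(n)=\exp\sum_l\ell_l(\tau)\,\sigma^l(n),\qquad \ell_l(\tau)=\sum_{i\ge0}\tau_{l-i}^{2^i}/2^i .$$
Then $\psi([c])=\prod_l\operatorname{AH}(\tau_l[c]^{2^l})$ for $c\in\mathbb F$. Since the $[c]$ span $R$ over $\mathbb Z_2$, the map $\psi$ is a continuous homomorphism $R\to\mathcal T^\times$. Define functions on $V$ by
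$$N=\sum_i[x_iy_i],\qquad \Psi=\psi(N)=\prod_{i,l}\operatorname{AH}\bigl(\tau_l[x_iy_i]^{2^l}\bigr).$$

**Lemma 7.** *For every $g\in G$, we have $(\Psi\circ g)/\Psi\in\mathcal R$.*

*Proof.* **Step 1: a filtration.** Let $\mathcal K_l$ be the set of nonempty sums of vectors $\theta_j$ that are congruent to $\theta_l$ modulo $\mathbb Z^t$. For the sum $\sum a_j\theta_j$, this congruence means $\sum a_j2^j\equiv2^l\pmod{q-1}$.

If all $a_j\le1$, the sum must be $\theta_l$. So every $s\in\mathcal K_l$ reduces to $\theta_l$ by carries. Note that $|\theta_j|=1$. If $|s|\ge2$, the first carry shows that $s-u_j\in\mathcal K_l$ for some $j$. The last carry shows that $s$ is a sum of two members of $\mathcal K_{l-1}$.

For $n\ge1$, let $\mathcal J_l^n$ be the intersection of the $I_s$ over all $s\in\mathcal K_l$ with $|s|\le n$. The preceding remarks give
$$2\mathcal J_l^n\subseteq \mathcal J_l^{n+1},\qquad \mathcal J^n_{l-1}\mathcal J^n_{l-1}\subseteq \mathcal J_l^{n+1}.\tag{6}$$
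Hence a product of two or more elements $F_i\in\mathcal J^n_{l_i}$ with $\sum\theta_{l_i}\in\mathcal K_l$ lies in $\mathcal J_l^{n+1}$.

The members of $\mathcal K_{l+1}$ with $|s|\le3$ are $\theta_{l+1}\le2\theta_l\le\operatorname{wt}P_l$. Therefore $\tau_l\in\mathcal J^1_{l+1}$ and $P_l\in\mathcal J^3_{l+1}$.

**Step 2: squaring the character.** Define power series $\varphi_l=2\tau_l+\cdots$ by the equations $\ell_l(\varphi(\tau))=2\ell_l(\tau)$. Then
$$\psi([c])^2=\prod_l\operatorname{AH}(\varphi_l[c]^{2^l}).$$

Let $c_1,\dots,c_t$ be a basis of $\mathbb F$ over $\mathbb F_2$. The matrix $(c_i^{2^l})$ is invertible, so $\tau\mapsto(\psi([c_i])-1)_i$ is an invertible change of variables over $R$. It follows that $\varphi_l\in\mathcal T$. Since
$$\psi([c])^2\equiv\prod_l\operatorname{AH}(\tau_{l-1}^2[c]^{2^l})\pmod 2,$$
it also follows that $\varphi_l\equiv\tau_{l-1}^2 \pmod 2$. Thus
$$\varphi_l=P_l+2\,(\text{terms of degree at least }2).$$

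Give $\tau_j$ the degree $2^j$ modulo $q-1$. Then $\ell_l$, and hence $\varphi_l$, is homogeneous of degree $2^l$. So every monomial $\tau^a$ in $\varphi_l$ satisfies $\sum a_j\theta_{j+1}\in\mathcal K_{l+1}$.

By (6), $\varphi_l\in\mathcal J^3_{l+1}$. Applying (6) again and using induction, the iterates of $\varphi$ satisfy $\varphi^{(e)}_l\in\mathcal J_{l+1}^{e+2}$ for $e\ge1$. We put $\varphi^{(0)}_l=\tau_l$.

**Step 3: the function $N\circ g-N$.** This function vanishes at $0$, and it lies in $\mathcal F_{2\theta_0}$ by Lemma 3. Modulo 2 it is a difference of two quadratic forms with the same polar form, so it is a linear combination of squares of coordinates.

It is therefore a convergent sum of terms $2^e[c]x^b$ with $s(b)\in\mathcal K_1$, where either $|s(b)|=1$, or $e\ge1$ and $|s(b)|\le e+2$. For each such term,
$$\psi(2^e[c]x^b)=\prod_l\operatorname{AH}\bigl(\varphi_l^{(e)}\,([c]x^b)^{2^l}\bigr).$$
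The type of $(x^b)^{2^l}$ lies in $\mathcal K_{l+1}$ and has coordinate sum $|s(b)|$. So each argument of $\operatorname{AH}$ lies in $\mathcal R$. Since $\mathcal R$ is a closed ring, $\psi(N\circ g-N)\in\mathcal R$. ∎

Define
$$\mathcal A=\{\mu\in\mathcal D:\ \mu(x^a\Psi)\in I_{\mathbf r-s(a)}\text{ for every monomial }x^a\}.$$

**Proposition 8.** *The lattice $\mathcal A$ is $G$-stable and contains $C_r$. If $\xi_b$ has shape $(s,k)$, and $s^*(b)=s-\sum_jk_ju_{j+1}$, then $2^{|\mathbf r-s^*(b)|_+}\xi_b\in\mathcal A$.*

*Proof.* If $\mu\in\mathcal A$, then $\mu(\mathcal F_d\Psi)\subseteq I_{\mathbf r-d}$ for all $d$. By Lemmas 3 and 7,
$$(x^a\Psi)\circ g\in\sum_bI_{s(b)}\,\mathcal F_{s(a)+s(b)}\Psi .$$
Applying $\mu$ gives an element of $I_{\mathbf r-s(a)}$, so $\mathcal A$ is $G$-stable.

Define $s^*$ by the same formula for all monomials. We claim that multiplication by $[x_iy_i]^{2^l}$ increases $s^*$ by at most $\theta_{l+1}=2\theta_l-u_{l+1}$. Consider the number of carries out of digit $j$ plus the change in $k_j$. We must show that this quantity is nonnegative, and positive for $j=l$.

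For $j\neq l$, a full plane can be lost only through a carry out of digit $j$. For $j=l$, there are three cases:

- an empty plane becomes full;
- a single plane causes one carry;
- a full plane causes two carries, while $k_l$ drops by at most one.

This proves the claim.

If $\tau^n$ occurs in $\xi_b(x^a\Psi)$, it follows that $s(a)+\sum n_l\theta_{l+1}-s^*(b)\in\mathbb N^t$. Hence $\xi_b(x^a\Psi)\in I_{s^*(b)-s(a)}$, which gives the last assertion.

Applying that assertion to (3) with $U=\langle e_1,\dots,e_r\rangle$ gives $\chi_U\in\mathcal A$. Therefore $C_r\subseteq\mathcal A$. ∎

## 7. The index of $\mathcal A$

Filter $\mathcal T$ by giving degree 2 to the element $2$ and to each $\tau_j$. Then $\operatorname{gr}\mathcal T=\mathbb F[h][\tau]$. In this section $P_j$ denotes the initial form $\tau_{j-1}^2+h\tau_j$. The $\tau^\epsilon P^\kappa$ form an $\mathbb F[h]$-basis, and $\bar I_d=\operatorname{gr}I_d$ is spanned over $\mathbb F[h]$ by the elements $h^{|d-\operatorname{wt}|_+}\tau^\epsilon P^\kappa$ with $d-\operatorname{wt}$ integral.

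For $w\in[0,m]^t$, put $s_w=\sum w_j\theta_j$. Let $Y_w$ be the $\mathbb F[h]$-span of the $\tau^k$ for which there is an admissible pair $(s,k)$ with $\lambda(s)=w+2k$. Each such $k$ satisfies $k_j\le m-w_j$.

**Lemma 9.** *Let $F\in Y_w\cap\bar I_{\mathbf r-s_w}$, and let $\tau^k$ be a monomial of $F$ of maximal total degree. Then its coefficient is divisible by $h^{E(s,k)}$.*

*Proof.* Let $X$ be the solution of (1) for $(s,k)$. Put
$$J=\{j:X_j>0\},\qquad B=\{j:X_{j+1}>\max(0,\,k_j+2(r-s_{j+1}))\}.$$
If $j\in B$, then $X_j>X_{j+1}>0$. So $j$ and $j+1$ lie in $J$, and $B$ is a proper subset of $\mathbb Z/t$. All recursions below start from indices outside $B$.

**Step 1: a basis.** Let $\mathcal N$ be the set of $n\in\mathbb N^t$ with $n_j\le m-w_j$ for all $j\in B$. For $n\in\mathcal N$ define
$$K_j=n_j+c_j,\qquad c_j=\begin{cases}\max\{0,\ \lfloor K_{j-1}/2\rfloor-(m-w_j-n_j)\}&j\in B,\\0&j\notin B,\end{cases}$$
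$$\epsilon_j=K_j\bmod 2,\qquad \kappa_j=\lfloor K_{j-1}/2\rfloor-c_j\ge0 .$$

The pair $(\epsilon,\kappa)$ determines $n$. Indeed, $K_j=\epsilon_j+2\kappa_{j+1}+2c_{j+1}$, and for $j\in B$ we have $c_j=\max\{0,\kappa_j+K_j-m+w_j\}$. These equations determine $c$ and $K$ by working backwards.

At each index $j$ we form a list of $K_j$ monomials, called *tokens*. Start with $n_j$ copies of $\tau_j$. Pair off the tokens at $j-1$, leaving $\epsilon_{j-1}$ unpaired, and multiply the two members of each pair. Of these products, $c_j$ become tokens at $j$. Each of the remaining $\kappa_j$ products $M$ yields a binomial
$$M+h^{\deg M-1}\tau_j,$$
where $\deg$ is the total degree in $\tau$.

Let $F_n$ be the product of all these binomials and all unpaired tokens. Then $F_n$ equals $\tau^n$ plus terms of smaller total degree. For $j\in B$, its degree in $\tau_j$ is at most $n_j+\kappa_j\le m-w_j$.

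So the $F_n$ form an $\mathbb F[h]$-basis of the span of the $\tau^n$ with $n\in\mathcal N$. Write $F=\sum a_nF_n$. By maximality of $|k|$, the coefficient of $\tau^k$ in $F$ is $a_k$.

**Step 2: an order function.** Write $\langle d\rangle=\sum_{j\in J}d_j$. Choose small numbers $\eta_j>0$ with $\eta_j>\eta_{j+1}$ for $j\in B$. Put
$$\nu(h^v\tau^\epsilon P^\kappa)=v+\langle\operatorname{wt}\tau^\epsilon P^\kappa\rangle+\sum_j\kappa_j\eta_j ,$$
and define $\nu$ of a linear combination as the minimum over its terms.

Both terms on the right of $\tau_{j-1}^2=P_j+h\tau_j$ have $\nu\ge2\nu(\tau_{j-1})$. Hence $\nu(F'F'')\ge\nu(F')+\nu(F'')$ for all $F',F''$. Also $\nu(F)\ge\langle\mathbf r-s_w\rangle$, because $F\in\bar I_{\mathbf r-s_w}$.

We claim that a token $M$ at $j$ equals $h^{\deg M-1}\tau_j$ plus an error whose $\nu$ is larger by at least $1+\eta_j$. The error is zero for $j\notin B$.

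Assume the claim at $j-1$, and let $M$ be a product of two tokens there. Then $M-h^{\deg M-2}\tau_{j-1}^2$ vanishes unless $j-1\in B$. In that case its $\nu$ is at least
$$\deg M-2+2\langle\theta_j\rangle+1+\eta_{j-1}>\nu(h^{\deg M-2}P_j).$$
In either case,
$$M+h^{\deg M-1}\tau_j=h^{\deg M-2}P_j+(\text{terms of larger }\nu).$$
For $j\in B$ we have $\nu(P_j)=\nu(h\tau_j)+1+\eta_j$, so the claim holds at $j$.

Multiplying the factors of $F_n$ now gives
$$F_n=h^{|c|}\tau^\epsilon P^\kappa+(\text{terms of larger }\nu).$$
Distinct $n$ have distinct $(\epsilon,\kappa)$, so these leading terms cannot cancel in $F$. Take $n=k$ and let $\eta\to0$. We obtain
$$v_h(a_k)\ge\langle\mathbf r-s_w-\operatorname{wt}\tau^\epsilon P^\kappa\rangle-|c|.\tag{7}$$

**Step 3: evaluation.** For $n=k$ we have
$$(s_w+\operatorname{wt}\tau^\epsilon P^\kappa)_j=s_j-c_j-\lceil K_{j-1}/2\rceil .$$
Indeed, applying $\lambda$ to either side gives the vector with entries $w_j+\epsilon_{j-1}+\kappa_j+2\kappa_{j+1}$. Since $c$ is supported on $J$, the right side of (7) equals
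$$\sum_{j\in J}\bigl(r-s_j+\lceil K_{j-1}/2\rceil\bigr).$$

This is $E(s,k)$, provided that $K_{j-1}=X_j-2(r-s_j)$ for all $j\in J$. That identity is immediate if $j-1\notin B$. If it holds at $j\in B$, then (1) gives
$$k_j+\lfloor K_{j-1}/2\rfloor-(m-w_j-k_j)=X_{j+1}-2(r-s_{j+1})>k_j .$$
So the left side is $K_j$, and the identity holds at $j+1$. ∎

Put $E_{\rm tot}=\sum_{(s,k)}\delta(w)E(s,k)$, summed over all admissible pairs.

**Proposition 10.** *The length of $\mathcal D/\mathcal A$ is at least $E_{\rm tot}$.*

*Proof.* The map $\mu\mapsto\mu(x^a\Psi)$ lowers degrees by at most $|s(a)|$. Its graded part comes from the terms of $x^a\Psi$ in which no carry occurs. It therefore sends $\zeta\in\operatorname{gr}\mathcal D$ to the coefficient in $\Gamma\zeta$ of the exterior monomial dual to $x^a$, where $\Gamma=\bigotimes_j\Gamma(\tau_j)$.

So if $\zeta\in\operatorname{gr}\mathcal A$, all coefficients of $\Gamma\zeta$ in exterior multidegree $w$ lie in $\bar I_{\mathbf r-s_w}$.

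Let $Z_i$ be the $\mathbb F[h]$-span of the spaces $\bigotimes_jS^{\lambda_j(s)}_{k_j}$, over the admissible pairs with $|w|\ge i$. Then $Z_0=\operatorname{gr}\mathcal D$. By Lemma 6(b), the component of $\Gamma$ of total exterior degree $i$ induces an isomorphism
$$Z_i/Z_{i+1}\cong\bigoplus_{|w|=i}\Bigl(\bigotimes_jS_0^{w_j}\Bigr)\otimes Y_w .$$
The image of $Z_i\cap\operatorname{gr}\mathcal A$ lies in the subspace obtained by replacing each $Y_w$ by $Y_w\cap\bar I_{\mathbf r-s_w}$.

Order the monomials of $Y_w$ by total degree. By Lemma 9, the intersection $Y_w\cap\bar I_{\mathbf r-s_w}$ has codimension at least $\sum_kE(s,k)$ in $Y_w$. Multiply by $\delta(w)$ and sum over $w$. ∎

## 8. Proof of Theorem 1

We may assume $2\le r<m$, so $m\ge3$.

### The case $t=1$

Here $E(s,k)=\max(0,\ r-s+\lceil k/2\rceil)$. By (5) and the rank formula (2) of [CSX3], for each $a<r$ we have
$$n_0+\dots+n_a\ge\sum_{E(s,k)\le a}\delta(w).$$
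So the true exponents, listed in increasing order, are termwise at most the asserted ones. By Propositions 8 and 10, their sum is at least $E_{\rm tot}$. Hence they are equal.

### The case $t\ge2$

Let $\iota(v)$ denote contraction with $v$ by means of the symplectic form. The operator of Lemma 4(b) is $O(e_1,f_1,e_1)$, where
$$O(v,v',v'')=(v\wedge v'\wedge\cdot)\otimes\iota(v'')+h\,\iota(v)\iota(v')\otimes(v''\wedge\cdot)$$
acts on digits $j$ and $j+1$. The conjugates of $e_1\wedge f_1$ span $\bigwedge^2V$. By Lemma 4(a), every $O(v,v',v'')$ therefore lies in $\mathfrak B_1$.

Fix an admissible pair $(s,k)$ with $s$ not the top vector. Define its *seed* $(s',k')$ by
$$s'_j=r-\lfloor X_j/2\rfloor,\qquad k'_j=X_{j+1}\bmod2 .$$
From (1) and the bound $X_j\le2r-2$ we get
$$1\le s'_j\le s_j,\qquad k_j\le k'_j+2(s_{j+1}-s'_{j+1}).\tag{8}$$

The seed is admissible. First, by the third term of (1),
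$$\lambda_j(s')-k'_j=r-X_{j+1}+\lfloor X_j/2\rfloor\le m .$$
Second, the inequality $2k'_j\le\lambda_j(s')$ says that $2\lceil X_{j+1}/2\rceil\le r+\lfloor X_j/2\rfloor$. This is clear if $X_{j+1}$ equals the first or third term of (1). Otherwise,
$$2\lceil X_{j+1}/2\rceil\le2k_j+2(r-s_{j+1})\le2r-s_j\le r+\lfloor X_j/2\rfloor .$$

**Lemma 11.** *$\operatorname{gr}C_r$ contains $h^{E(s,k)}$ times a monomial of shape $(s',k')$.*

*Proof.* Suppose first that $\lambda(s')=2k'$. Then $\sum2^jk'_j\equiv0\pmod{q-1}$ and $k'\neq0$. So $k'=(1,\dots,1)$, $s'=(2,\dots,2)$ and $E(s,k)=t(r-1)$. The assertion follows from $q^{r-1}\mathcal D\subseteq C_r$.

Now suppose $\lambda(s')\ne2k'$. By (3), $\operatorname{gr}C_r$ contains the monomial with $e_1\wedge\dots\wedge e_r$ in every digit. Since $r<m$, plane $m$ is empty in every digit.

For each $j$ with $k'_j=1$, apply $O(e_m,f_m,f_1)$ to digits $j$ and $j+1$. Only its first term contributes. We obtain a monomial of shape $(s^+,k')$, where $s^+_{j+1}=r+k'_j$.

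Apply Lemma 5 with $a_j=2k'_j$ and $b_j=m+k'_j$. Its hypotheses hold because $m\ge3$ and $|\lambda(s^+)|=rt+|k'|<|b|$. We can thus descend from $s^+$ to $s'$ through admissible pairs with second entry $k'$.

Before a step that lowers $s_{j+1}$, digit $j$ has at least two single planes and digit $j+1$ has an empty plane. Choose basis vectors $v,v'$ that contract two single planes, and a basis vector $v''$ in the empty plane. Then only the second term of $O(v,v',v'')$ contributes, and it gives $h$ times a monomial of the next shape.

The number of steps is $|s^+-s'|=E(s,k)$. ∎

The *leading term* of a homogeneous element of $\operatorname{gr}\mathcal D$ is its part with the lowest power of $h$. For a submodule $M\subseteq\mathcal D$, let $\operatorname{in}M$ be the span of the leading terms of the homogeneous elements of $\operatorname{gr}M$. It has the same codimension as $\operatorname{gr}M$. If $M$ is $G$-stable, then $\operatorname{in}M$ is stable under $G^t$ and under the first term of each $O(v,v',v'')$.

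**Lemma 12.** *Let $M$ be $G$-stable, and suppose $\operatorname{in}M$ contains $h^e$ times a monomial of shape $(s',k')$. Then it contains $h^e\bigotimes_jS^{\lambda_j(s)}_{k_j}$.*

*Proof.* By Lemma 6(a), $\operatorname{in}M$ contains $h^e\bigotimes_jS^{\lambda_j(s')}_{k'_j}$. Ascend from $s'$ to $s$ in $\mathcal H$, using Lemma 5.

We show that a step raising $s_{j+1}$ allows us to replace the nonzero factor $S^\lambda_K\otimes S^{\lambda'}_{K'}$, in digits $j$ and $j+1$, by $S^{\lambda+2}_{K+2}\otimes S^{\lambda'-1}_{K'}$. The new factor is again nonzero. By Lemma 6(a), it suffices to obtain its monomials from the operators $(v\wedge v'\wedge\cdot)\otimes\iota(v'')$.

A monomial of degree $\lambda+2$ with at most $K+2$ full planes is $v\wedge v'$ times a monomial with at most $K$ full planes.

A monomial of degree $\lambda'-1$ with at most $K'$ full planes is a contraction of a monomial of degree $\lambda'$ with at most $K'$ full planes. To see this, make an empty plane single if there is one. If there is none, make a single plane full. The result then has $\lambda'-m$ full planes, and $\lambda'-m\le K'$ because $S^{\lambda'}_{K'}\ne0$.

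At the end of the ascent, digit $j$ has subscript $k'_j+2(s_{j+1}-s'_{j+1})$. By (8), this is at least $k_j$. ∎

We can now finish the proof. By Lemmas 11 and 12, $\operatorname{in}C_r$ contains $h^{E(s,k)}\bigotimes_jS^{\lambda_j(s)}_{k_j}$ for every admissible pair. For the top pair this is supplied by $\chi_V$. So $\mathcal D/C_r$ has length at most $E_{\rm tot}$. Propositions 8 and 10 now give
$$C_r=\mathcal A,\qquad \operatorname{length}(\mathcal D/C_r)=E_{\rm tot}.\tag{9}$$

It remains to identify the individual elementary divisors. For each admissible pair other than the top pair, choose $\xi_b$ whose shape is the seed $(s',k')$. Then $s^*(b)_j=r-\lceil X_j/2\rceil$, so Proposition 8 and (9) give
$$2^{E(s,k)}RG\,\xi_b\subseteq C_r .$$

Apply Lemma 12 to $M=RG\,\xi_b$ with $e=0$. It provides $\delta(w)$ elements $\omega\in RG\,\xi_b$ whose initial forms have leading terms representing a basis of
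$$\bigotimes_j S^{\lambda_j(s)}_{k_j}\big/S^{\lambda_j(s)}_{k_j-1}.$$
For the top pair take $\omega=\chi_V$.

Taken over all pairs, these leading terms form a basis of $\bigoplus_s\Lambda_s$. So the elements $\omega$ form an $R$-basis of $\mathcal D$. Their multiples $2^{E(s,k)}\omega$ lie in $C_r$ and span a lattice of colength $E_{\rm tot}$. By (9), these multiples form a basis of $C_r$. This proves Theorem 1. ∎
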